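\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\G}{\mathbf G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathbb F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\numberwithin{equation}{section}

\begin{document}
\title[Commensurated subgroups over function fields]{Commensurated Subgroups over Function Fields: Higher rank and infinitely many places}
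\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a simply connected, absolutely almost simple group over a global function field $K$ of odd characteristic (different from $3$ in type $G_2$). The commensurated subgroup problem of Margulis and Zimmer asks whether every infinite commensurated subgroup of a higher-rank $S$-arithmetic subgroup of $\G(K)$ is $S'$-arithmetic for some $S'\subseteq S$.

We give a positive answer for every $S$ when $\G$ has $K$-rank at least two, and for every $\G$, isotropic or not, when $S$ is infinite. In particular, we determine all commensurated subgroups of $\G(K)$. For irreducible lattices in products, we also show that a commensurated subgroup has finite index if and only if it is unbounded in every factor and indiscrete in one of them.
\end{abstract}

\maketitle

\section{Introduction}
A subgroup $\Lambda$ of a group $\Gamma$ is \textbf{commensurated} if $\Lambda\cap\gamma\Lambda\gamma^{-1}$ has finite index in $\Lambda$ for all $\gamma\in\Gamma$. Higher-rank lattices have almost no normal subgroups, but they can have interesting commensurated ones. For example, $\SL(n,\F_q[t,t^{-1}])$ commensurates $\SL(n,\F_q[t])$. In the late 1970s, Margulis and Zimmer asked whether all examples are of this kind.

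Let $K$ be a global field, and let $\G\leq\SL(d)$ be a connected, simply connected, absolutely almost simple $K$-group. Let $S$ be a nonempty, possibly infinite, set of places containing the Archimedean ones, and let $\cO_S$ be the ring of $S$-integers. A subgroup of $\G(K)$ is \textbf{$S$-arithmetic} if it is commensurable with $\G(\cO_S)$. Put $G_v=\G(K_v)$ and $\rank_S\G=\sum_{v\in S}\rank_{K_v}\G$. Shalom and Willis \cite{SW13} record the question as follows.

\begin{problem}[Margulis--Zimmer]\label{prob}
Let $\Gamma$ be $S$-arithmetic, with $\rank_S\G\geq2$. Is every infinite commensurated subgroup of $\Gamma$ an $S'$-arithmetic group for some $S'\subseteq S$?
\end{problem}

Most of the literature concerns number fields. Venkataramana \cite{Ve87} treated $\G(\mathbb Z)$ in $\mathbb Q$-rank at least two, and Shalom and Willis \cite{SW13} treated Chevalley groups of higher Archimedean rank. Recently, Shalom, Venkataramana and Willis \cite{SVW26} covered all isotropic groups of higher Archimedean rank. Conditional results appear in \cite{BFML}.

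The proofs in \cite{SW13,SVW26} show that integral unipotent groups virtually normalize a compact open subgroup whenever the lattice acts on a totally disconnected locally compact group. The resulting ``outer commensurator-normalizer property'' fails for every infinite linear group in positive characteristic \cite{SW13}. The closest earlier result over function fields is \cite[Theorem~6]{SVW26}. It uses the Steinberg relations to settle the case where $\G$ is split of rank at least two and $S$ consists of one place.

From now on, $K$ is a global function field of characteristic $p$, and we assume that
\begin{equation}\label{eq:char}
p\neq2,\qquad\text{and}\qquad p\neq3\ \text{ if $\G$ has type $G_2$.}
\end{equation}
For $\Lambda\leq\G(K)$, let $S(\Lambda)$ be the set of places $v$ such that $\Lambda$ is unbounded in $G_v$. Our first theorem allows all forms of higher $K$-rank and all sets of places.

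\begin{mthm}\label{thm:A}
Suppose that $\rank_K\G\geq2$. Every infinite commensurated subgroup $\Lambda$ of an $S$-arithmetic subgroup of $\G(K)$ is $S(\Lambda)$-arithmetic.
\end{mthm}

This applies, for instance, to $\SL(n,D)$ for $n\geq3$ and any central division algebra $D$, to the special unitary group of any nondegenerate hermitian form in at least five variables, and to the spin group of any nondegenerate quadratic form in at least seven variables.

When $S$ is infinite, no assumption on the $K$-rank is needed.

\begin{mthm}\label{thm:B}
Suppose that $S$ is infinite. Every infinite commensurated subgroup $\Lambda$ of an $S$-arithmetic subgroup of $\G(K)$ is $S(\Lambda)$-arithmetic. In particular, the commensurated subgroups of $\G(K)$ are exactly the finite subgroups and the $S'$-arithmetic subgroups, where $S'$ ranges over all nonempty sets of places.
\end{mthm}

Theorem~\ref{thm:B} includes $\SL(2)$ and the anisotropic groups. It rests on the following criterion.

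\begin{mthm}\label{thm:C}
Suppose that $2\leq|S|<\infty$ and that $G_v$ is noncompact for all $v\in S$. A commensurated subgroup $\Lambda$ of an $S$-arithmetic group $\Gamma$ has finite index if and only if $S(\Lambda)=S$ and $\Lambda$ is indiscrete in $G_v$ for some $v\in S$.
\end{mthm}

These results do not settle Problem~\ref{prob} over function fields completely. We leave open the case where $S$ is finite and $\rank_K\G\leq1$, which contains $\SL(2,\F_q[t,t^{-1}])$, and the characteristics excluded by \eqref{eq:char}.

The plan of the proof of Theorem~\ref{thm:A} is taken from Hao's work \cite{Ha26} on groups generated by root unipotents. There, one additional triangular element is used to build lattices in two opposite unipotent groups. These generate an arithmetic group, and a lemma of Venkataramana then identifies the whole group from the places at which it is unbounded. In our setting, the additional element is a commutator lying in a Levi subgroup. The use of commutators to produce unipotents in a commensurated subgroup goes back to \cite{Ve87}. Two difficulties are specific to characteristic $p$. A Zariski-dense subgroup of a unipotent arithmetic group can have infinite index, and a finite-index subgroup need not be a congruence subgroup. The action of the Levi subgroup resolves both.

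For Theorem~\ref{thm:B}, we invert one well-chosen additional prime and split the corresponding local group off a completion of $\Gamma$. Theorem~\ref{thm:C} then shows that $\Lambda$ contains an arithmetic group, and the same lemma finishes the proof. The proof of Theorem~\ref{thm:C} uses Shalom's cohomological superrigidity \cite{Sh00} to obtain property~(T); this half of the strategy is due to him. The other half uses a measurable version of the expanding subgroups of Willis \cite{Wi94} and a counting argument.

Section~\ref{sec:prelim} contains the background. Theorems~\ref{thm:A}, \ref{thm:C} and~\ref{thm:B} are proved, in this order, in Sections~\ref{sec:A}, \ref{sec:C} and~\ref{sec:B}.

\section{Preliminaries}\label{sec:prelim}
Let $\fo_v$ be the valuation ring of $K_v$. For a finite set of places $J$, write $G_J=\prod_{v\in J}G_v$. The three theorems are unaffected if $\Gamma$ and $\Lambda$ are intersected with $\G(\cO_S)$, so we always assume $\Gamma\leq\G(\cO_S)$. For $J\subseteq S$, we put $\Gamma_J=\Gamma\cap\G(\cO_J)$. This subgroup is commensurated by $\Gamma$.

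\subsection{Local groups and lattices}
We use the following standard facts; see \cite{Ma91,Pr77,Pr82}.
\begin{enumerate}
\item The group $G_v$ is noncompact for almost all $v$. A noncompact $G_v$ is compactly presented, its proper normal subgroups are central, and its proper open subgroups are compact. In a unitary representation of $G_v$, a vector with unbounded stabilizer is invariant (Howe--Moore).
\item If $G_J$ is noncompact, then $\G(\cO_J)$ is a Zariski-dense lattice in $G_J$, and $\G(K)$ is dense in the restricted product of the $G_v$, $v\notin J$ (strong approximation). Consequently, if $J\subseteq S$, then $\Gamma$ is dense in every noncompact $G_v$ with $v\in S\setminus J$.
\item If $S$ is finite and $\rank_S\G\geq2$, then $\Gamma$ is finitely generated and its infinite normal subgroups have finite index. In particular, its abelianization is finite.
\end{enumerate}
The orders of the torsion elements of $\GL(d,K)$ are bounded, since their eigenvalues lie in a fixed finite field.

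\begin{lemma}\label{lem:dense}
Let $\mathbf M$ be an absolutely almost simple $K$-group. An infinite subgroup $\Lambda\leq\mathbf M(K)$ commensurated by a Zariski-dense subgroup is Zariski dense and contains a free group of rank two.
\end{lemma}
\begin{proof}
The identity component of the Zariski closure of $\Lambda$ is nontrivial and normal, so it equals $\mathbf M$. Hence the solvable normal subgroups of $\Lambda$ are finite. Also $\Lambda$ does not have finite exponent, so it is not locally finite. Now apply the Tits alternative \cite{Ti72}.
\end{proof}

In particular, an infinite commensurated $\Lambda\leq\Gamma$ has an element of infinite order. Thus $\Lambda\cap\Gamma_J$ is infinite for some finite $J\subseteq S$. This intersection is again commensurated by $\Gamma$.

\begin{lemma}\label{lem:open}
Let $\Lambda\leq\G(K)$ be infinite, bounded in $G_v$, and commensurated by a subgroup of $\G(K)$ which is dense in $G_v$. Then the closure $Q$ of $\Lambda$ in $G_v$ is open.
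\end{lemma}
\begin{proof}
The group $Q$ is compact and Zariski dense, and \eqref{eq:char} excludes non-standard isogenies. By \cite[Theorem~0.2]{Pi98}, there are a local subfield $k\subseteq K_v$ and a $k$-form $\G_0$ of $\G_{K_v}$ such that $Q$ maps into $\G_0^{\rm ad}(k)$ and $\overline{[Q,Q]}$ is open in $\G_0(k)$. We show that $k=K_v$.

Let $(\tau,\mathfrak s)$ be the absolutely irreducible subquotient of the adjoint representation of $\G_0$ containing the root spaces. By Burnside's theorem, the $k$-span of $\tau(Q')$ is $\End_k(\mathfrak s)$ for every open $Q'\leq Q$. So this closed subring of $\End(\mathfrak s\otimes K_v)$ is normalized by the commensurator of $\Lambda$, and hence by $G_v$. For $A,B\in\End_k(\mathfrak s)$, the analytic function $g\mapsto\operatorname{tr}(\tau(g)A\tau(g)^{-1}B)$ therefore takes values in $k$. If $k\neq K_v$, then $k$ has empty interior, and all these functions have zero differential. The Lie algebra of $G_v$ then acts on $\mathfrak s\otimes K_v$ by scalars. This is false, because root vectors act by nonzero nilpotent maps.
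\end{proof}

\subsection{Unipotents and arithmeticity}
For a $K$-subgroup $\mathbf U\leq\G$ and a nonzero ideal $\fa\subseteq\cO_S$, let $\mathbf U(\fa)$ be the group of elements of $\mathbf U(\cO_S)$ congruent to $1$ modulo $\fa$.

\begin{theorem}[Raghunathan \cite{Ra92}]\label{thm:Rag}
Suppose that $S$ is finite and $\rank_K\G\geq2$. If $\mathbf U^\pm$ are the unipotent radicals of opposite minimal parabolic $K$-subgroups, then $\langle\mathbf U^+(\fa),\mathbf U^-(\fa)\rangle$ has finite index in $\G(\cO_S)$ for every nonzero ideal $\fa$.
\end{theorem}

The next lemma is due to Venkataramana; compare \cite[Lemma~2.8]{LZ89} and \cite{Ha26}. We include a proof because $S(\Theta)$ may be infinite.

\begin{lemma}\label{lem:over}
Let $J$ be finite, with $G_J$ noncompact. If $\Theta\leq\G(K)$ contains a finite-index subgroup $\Theta_0$ of $\G(\cO_J)$, then $\Theta$ is $S(\Theta)$-arithmetic.
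\end{lemma}
\begin{proof}
Let $Q$ be the closure of $\Theta$ in the restricted product of the $G_v$, $v\notin J$. It is open by strong approximation. If $v\in S(\Theta)\setminus J$, then $Q$ projects onto $G_v$. So the open subgroup $Q\cap G_v$ is normal in $G_v$, and equals $G_v$. At the other places the projection of $Q$ is compact. For almost all of them it contains the maximal compact subgroup $\G(\fo_v)$, and so equals it. Hence $\G(K)\cap Q$ is $S(\Theta)$-arithmetic.

Since $\Theta$ is dense in $Q$, we have $\G(K)\cap Q=\Theta\cdot(\G(\cO_J)\cap Q)$. The last factor contains $\Theta_0$ with finite index. Thus $\Theta$ has finite index in $\G(K)\cap Q$.
\end{proof}

\subsection{Completions and reduced cohomology}
If $\Lambda\leq\Gamma$ is commensurated, the closure $H$ of the image of $\Gamma$ in $\Sym(\Gamma/\Lambda)$ is a second countable, totally disconnected, locally compact group, the \textbf{Schlichting completion}. The closure $V$ of the image of $\Lambda$ is compact and open, and its preimage in $\Gamma$ is $\Lambda$ \cite[Section~3]{SW13}.

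\begin{lemma}\label{lem:average}
Let $H$ act continuously by affine isometries on a closed convex subset of a Banach space. Suppose that $\|\gamma x_n-x_n\|\to0$ for every $\gamma\in\Gamma$. Then the averages $y_n$ of $x_n$ over $V$ satisfy $\|hy_n-y_n\|\to0$ uniformly on compact subsets of $H$.
\end{lemma}
\begin{proof}
Let $P_U$ denote averaging over a compact open subgroup $U$. It is $1$-Lipschitz. If $U'\leq U$, then $P_U$ is the mean of finitely many maps $P_{U'}\gamma_i$ with $\gamma_i\in\Gamma$, so $\|P_Ux_n-P_{U'}x_n\|\to0$. The same then holds for any two compact open subgroups. Since $\gamma P_V=P_{\gamma V\gamma^{-1}}\gamma$, we get $\|\gamma y_n-y_n\|\to0$. Finally, $V$ fixes $y_n$, and every compact set is covered by finitely many cosets $\gamma V$.
\end{proof}

\begin{theorem}[Shalom]\label{thm:Shalom}
Let $\Gamma$ and $S$ be as in Theorem~\ref{thm:C}.
\begin{enumerate}
\item There is a Borel map $\alpha:G_S\to\Gamma$ with $\alpha(\gamma x)=\gamma\alpha(x)$ such that, for every $g\in G_S$, the word length of $\alpha(x)^{-1}\alpha(xg)$ is square integrable over $\Gamma\backslash G_S$.
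\item Let $\pi$ be a unitary representation of $\Gamma$ without nonzero invariant vectors and with $\overline H^1(\Gamma,\pi)\neq0$. Then some nonzero subrepresentation of $\pi$ extends continuously to one of the groups $G_v$, $v\in S$.
\item Every second countable, compactly generated, locally compact group without property~{\rm(T)} has a unitary representation with nonzero reduced first cohomology.
\end{enumerate}
\end{theorem}
These are \cite[Section~2, Theorem~4.1, Theorem~6.1]{Sh00}. The first statement rests on \cite{LMR00}. See also \cite[Section~6]{Co15}.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}
By Lemma~\ref{lem:over} and the remark after Lemma~\ref{lem:dense}, we may assume that $S$ is finite, and it suffices to show that $\Lambda$ contains a finite-index subgroup of $\G(\cO_{\{v\}})$ for some $v\in S$.

Let $\mathbf T$ be a maximal $K$-split torus and let $\Phi$ be the relative root system. It is irreducible of rank at least two, and possibly non-reduced. For $\delta\in\Phi$, let $\mathbf U_\delta$ be the root group, which contains $\mathbf U_{2\delta}$ if $2\delta\in\Phi$. For a longest root $\beta$, the group $\mathbf U_\beta$ is a vector group, and
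\begin{equation}\label{eq:long}
|\langle\delta,\beta^\vee\rangle|\leq1\qquad\text{for all }\delta\in\Phi\setminus\mathbb Q\beta.
\end{equation}
Put $\G_\beta=\langle\mathbf U_\beta,\mathbf U_{-\beta}\rangle$.

\subsection{Step 1: an element of a Levi subgroup}

\begin{proposition}\label{prop:levi}
For a suitable choice of $\mathbf T$ and of a longest root $\beta$, the group $\Lambda\cap\G_\beta(K)$ is infinite.
\end{proposition}
\begin{proof}
Let $\mathbf B\supseteq\mathbf T$ be a minimal parabolic $K$-subgroup with unipotent radical $\mathbf N$, and let $\beta$ be the highest root. Then $\mathbf U_\beta$ is normal in $\mathbf B$ and central in $\mathbf N$. Fix $1\neq z\in\Gamma\cap\mathbf U_\beta(K)$, and put $c(g)=gzg^{-1}z^{-1}$.

We first find $g\in\G(K)$ such that $c(g)$ has infinite order. Let $E_\pm$ be the sum of the root spaces of the roots $\delta\notin\mathbb Q\beta$ with $\langle\delta,\beta^\vee\rangle=\pm1$. These spaces are nonzero, and $\G_\beta$ preserves $E_+\oplus E_-$. The element $z$ acts there as $1+X$, where $XE_+=0$ and $XE_-\subseteq E_+$. There are $y,y'\in\mathbf U_{-\beta}(K)$ such that $m=yzy'$ normalizes $\mathbf T$ and induces the reflection in $\beta$ \cite[Proposition~C.2.24]{CGP15}. A vector of $E_-$ killed by $X$ is fixed by $m$. As $m$ interchanges $E_-$ and $E_+$, the map $X:E_-\to E_+$ is bijective. So is $Y=mXm^{-1}:E_+\to E_-$.

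Let $e\in E_-\otimes\overline K$ be an eigenvector of $YX$, with eigenvalue $\kappa\neq0$. For $g=\beta^\vee(s)m$, the element $c(g)$ acts as $(1+s^{-2}Y)(1-X)$. Its trace on the plane spanned by $e$ and $Xe$ is $2-\kappa s^{-2}$. For suitable $s\in K^\times$ this is transcendental over $\F_p$, so $c(g)$ has infinite order.

Since torsion has bounded order, the $g\in\G(K)$ with $c(g)$ of finite order lie in a proper subvariety. By Lemma~\ref{lem:dense}, we can choose $\lambda\in\Lambda\cap z^{-1}\Lambda z$ in the big Bruhat cell with $c(\lambda)$ of infinite order. Then $c(\lambda)\in\Lambda$. Write $\lambda=uw_0b$ with $u\in\mathbf N(K)$ and $b\in\mathbf B(K)$. We have $\lambda z\lambda^{-1}\in u\mathbf U_{-\beta}u^{-1}$ and $z\in u\mathbf U_\beta u^{-1}$. Thus $c(\lambda)\in u\G_\beta u^{-1}$, and we replace $\mathbf T$ by $u\mathbf Tu^{-1}$.
\end{proof}

\subsection{Step 2: lattices in unipotent radicals}
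In this step and the next, $\beta$ is any longest root with $\Lambda\cap\G_\beta(K)$ infinite, and $\mathbf P=\mathbf L\mathbf U$ is any maximal parabolic $K$-subgroup whose Levi factor $\mathbf L$ contains $\mathbf T$ and $\G_\beta$.

The group $\mathbf P$ corresponds to one Galois orbit $\Sigma$ of absolute simple roots. Grading the roots by the sum of their $\Sigma$-coefficients gives a filtration
\[
\mathbf U=\mathbf U_1\supset\mathbf U_2\supset\cdots\supset\mathbf U_r\supset\mathbf U_{r+1}=1
\]
over $K$. The quotients $V_i=\mathbf U_i/\mathbf U_{i+1}$ are nonzero vector spaces on which $\mathbf L$ acts linearly, and the maps $\mathbf U_i\to V_i$ have sections which are $K$-morphisms of varieties. Under \eqref{eq:char}, the following hold by \cite{ABS90}.
\begin{itemize}
\item The commutator induces a bilinear map $V_1\times V_i\to V_{i+1}$ whose image spans $V_{i+1}$.
\item Over $\overline K$, the module $V_1$ is a direct sum of irreducible $\mathbf L$-modules indexed by $\Sigma$.
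\end{itemize}

\begin{lemma}\label{lem:M}
The group $\G_\beta$ lies in an absolutely almost simple normal $K$-subgroup $\mathbf M$ of $\mathbf L$. Over $\overline K$, the $\mathbf M$-module $V_1$ is semisimple and has no trivial summand.
\end{lemma}
\begin{proof}
Choose compatible orderings of the absolute and relative roots for which $\beta$ is highest. An absolute root restricting to $\beta$ can be raised to the absolute highest root, through roots, by adding simple roots. These simple roots must restrict to zero. Hence all absolute roots restricting to $\pm\beta$ lie in one irreducible component of the root system of $\mathbf L$. This component is Galois stable and defines $\mathbf M$.

By Clifford's theorem, each irreducible $\mathbf L$-summand of $V_1$ is semisimple and isotypic under $\mathbf M$. Since the absolute Dynkin diagram is connected, $\mathbf M$ acts nontrivially on one of these summands. The Galois group permutes them transitively, so $\mathbf M$ acts nontrivially on all of them.
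\end{proof}

For subgroups $N,N'$ of a group, write $N\lesssim N'$ if $N\cap N'$ has finite index in $N$. Put $K_S=\prod_{v\in S}K_v$.

\begin{lemma}\label{lem:module}
Let $N\leq\cO_S^n$ be a subgroup. Suppose that the ring
\[
R=\{\varphi\in\End_K(K^n):\varphi(N)\lesssim N\}
\]
contains the scalars from a finite-index additive subgroup $I\leq\cO_S$. Then $N$ is at finite Hausdorff distance from an $R$-invariant $K_S$-submodule $E\subseteq K_S^n$.
\end{lemma}
\begin{proof}
Since $I$ is cocompact in $K_S$, it contains an element $f$ with $|f|_v>1$ for all $v\in S$. Then $K_S$ is a finite-dimensional algebra over $k=\F_p((f^{-1}))$. Choose a ball $B$ about $0$ in $K_S^n$ with $fN\subseteq N+B$, and put
\[
E_0=\{e\in K_S^n: f^je\in N+B\text{ for all }j\geq0\}.
\]
This is an $\F_p[f]$-module contained in $N+B$. Given $x_0\in N$, choose $x_j\in N$ with $fx_j-x_{j+1}\in B$. The limit $e=\lim f^{-j}x_j$ exists and satisfies $f^je-x_j\in B$ for all $j$. Thus $N\subseteq E_0+B$.

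Let $E$ be the $k$-span of $E_0$. The module $E_0$ contains the $\F_p[f]$-span of a basis of $E$, which is cocompact in $E$. Hence $N$ is at finite Hausdorff distance from $E$. For $\varphi\in R$, the $k$-subspace $\varphi(E)$ lies within bounded distance of $E$, so $\varphi(E)\subseteq E$. As $I$ spans $K_S$ over $k$, the space $E$ is a $K_S$-module.
\end{proof}

\begin{proposition}\label{prop:lattice}
There is $v\in S$ such that $\Lambda\cap\Gamma_{\{v\}}$ is infinite. If $S=\{v\}$, then $\Lambda\cap\mathbf U(K)$ has finite index in $\mathbf U(\cO_S)$.
\end{proposition}
\begin{proof}
Let $N_i$ be the image of $\Lambda\cap\mathbf U_i(K)$ in $V_i(K)$. Choose coordinates on $V_i$ in which the image of $\mathbf U_i(\cO_S)$ is $S$-integral. The group $\Delta=\Gamma\cap\mathbf M(K)$ is Zariski dense in $\mathbf M$ and commensurates $N_1$. So its image lies in the ring $R$ attached to $N_1$.

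Take a line $t\mapsto x(t)$ in the vector group $\mathbf U_\beta$. By \eqref{eq:long}, $x(t)$ acts on $V_1$ as $1+tX$. Hence $tX\in R$ for all $t$ in a finite-index subgroup $I_0\leq\cO_S$. By Lemma~\ref{lem:M}, the image of $\Delta$ spans a semisimple algebra over $\overline K$, and $X$ has a nonzero component in each simple factor. Therefore
\[
1=\sum_j\kappa_j\,\delta_jX\delta_j'\qquad\text{with }\kappa_j\in K,\quad\delta_j,\delta_j'\in\Delta.
\]
It follows that $R$ contains every $f\in\cO_S$ such that $f\kappa_j\in I_0$ for all $j$. These $f$ form a finite-index subgroup. By Lemma~\ref{lem:module}, $N_1$ is at finite Hausdorff distance from $\bigoplus_{v\in S}E_v$, where $E_v\subseteq V_1(K_v)$ is an $\mathbf M$-submodule.

The infinite group $\Lambda_M=\Lambda\cap\mathbf M(K)$ is unbounded at some $v\in S$. Let $u\in\Gamma\cap\mathbf U(K)$ have image $\bar u\in V_1$. For $\lambda$ in the finite-index subgroup $\Lambda_M\cap u^{-1}\Lambda u$, we have $\lambda u\lambda^{-1}u^{-1}\in\Lambda$, and so
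\[
\lambda\bar u-\bar u\in N_1.
\]
The vectors $\bar u$ span $V_1$. Hence $\Lambda_M$ has bounded image in $\GL(V_1(K_v)/E_v)$. If this quotient were nonzero, $\mathbf M$ would act on it with finite kernel by Lemma~\ref{lem:M}, and $\Lambda_M$ would be bounded at $v$. Thus $E_v=V_1(K_v)$.

Put $A=\cO_{\{v\}}$. The group $V_1(A)$ is bounded at the other places of $S$, so it lies within bounded distance of $N_1$. Since $V_1(\cO_S)$ is discrete in $V_1(K_S)$, we obtain $V_1(A)\lesssim N_1$. Commutators with finitely many elements of $N_1$ spanning $V_1$ define a surjective linear map $V_i^{\oplus m}\to V_{i+1}$, which takes $N_i^{\oplus m}$ into $N_{i+1}$. By induction,
\[
V_i(A)\lesssim N_i\qquad(1\leq i\leq r).
\]
The case $i=r$, where $V_r=\mathbf U_r$, gives the first assertion. If $S=\{v\}$, these relations together give the second.
\end{proof}

\subsection{Step 3: congruence subgroups}

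\begin{proposition}\label{prop:cong}
If $S=\{v\}$, then $\Lambda$ contains $\mathbf U(\fa)$ for some nonzero ideal $\fa$.
\end{proposition}
\begin{proof}
Put $\Omega=\Lambda\cap\mathbf U(K)$. The group $\Lambda\cap\mathbf P(K)$ acts by conjugation on the finite set $\mathbf U(\cO_S)/\Omega$. Let $\Theta$ be the kernel of this action. Then
\begin{equation}\label{eq:comm}
u^{-1}\theta u\theta^{-1}\in\Omega\qquad\text{for all }u\in\mathbf U(\cO_S),\ \theta\in\Theta.
\end{equation}
The group $\Theta\cap\mathbf M(K)$ is Zariski dense in $\mathbf M$ by Lemma~\ref{lem:dense}, and the image of $\Theta\cap\mathbf U(K)$ spans $V_1$.

We claim that $\mathbf U_i\to V_i$ has a section $\sigma_i$ which is a $K$-morphism, sends $0$ to $1$, and maps $V_i(\mathfrak b)$ into $\Omega$ for some nonzero ideal $\mathfrak b$. For $i=1$, Lemma~\ref{lem:M} provides $\theta_j\in\Theta\cap\mathbf M(K)$ and $K$-linear maps $l_j:V_1\to V_1$ with $\sum_j(\theta_j-1)l_j=1$. For $i>1$, there are $\theta_j\in\Theta\cap\mathbf U(K)$ and $K$-linear maps $l_j:V_i\to V_{i-1}$ with $\sum_j[\bar\theta_j,l_jx]=x$. Let $s$ be a section of $\mathbf U_1\to V_1$, respectively of $\mathbf U_{i-1}\to V_{i-1}$, with $s(0)=1$. Set
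\[
\sigma_i(x)=\prod_j s(l_jx)^{-1}\,\theta_j\,s(l_jx)\,\theta_j^{-1}.
\]
For $\mathfrak b$ sufficiently divisible and $x\in V_i(\mathfrak b)$, the elements $s(l_jx)$ are $S$-integral. The claim follows from \eqref{eq:comm}.

Suppose now that $\mathbf U_{i+1}(\fa')\leq\Omega$. The $K$-morphism $u\mapsto\sigma_i(\bar u)^{-1}u$ from $\mathbf U_i$ to $\mathbf U_{i+1}$ fixes $1$. For $\fa$ sufficiently divisible and $u\in\mathbf U_i(\fa)$, we therefore have $\bar u\in V_i(\mathfrak b)$ and $\sigma_i(\bar u)^{-1}u\in\mathbf U_{i+1}(\fa')$. Thus $\mathbf U_i(\fa)\leq\Omega$, and descending induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:levi} and~\ref{prop:lattice}, some $\Lambda\cap\Gamma_{\{v\}}$ is infinite. Replace $S$, $\Gamma$, $\Lambda$ by $\{v\}$, $\Gamma_{\{v\}}$, $\Lambda\cap\Gamma_{\{v\}}$, and apply Proposition~\ref{prop:levi} again to obtain $\mathbf T$ and $\beta$.

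Let $\delta\in\Phi\setminus\mathbb Q\beta$. Some hyperplane spanned by roots contains $\beta$ but not $\delta$. It defines a maximal parabolic $K$-subgroup with $\G_\beta\leq\mathbf L$ and $\mathbf U_\delta\leq\mathbf U$. By Proposition~\ref{prop:cong}, $\Lambda$ contains a congruence subgroup of $\mathbf U_\delta$. This applies in particular to a longest root $\beta'\neq\pm\beta$. Repeating the argument with $\beta'$ covers the roots in $\mathbb Q\beta$.

The unipotent radicals $\mathbf U^\pm$ of opposite minimal parabolics containing $\mathbf T$ are products of root groups as $K$-varieties. Hence $\Lambda$ contains $\mathbf U^\pm(\fa)$ for some $\fa\neq0$. Theorem~\ref{thm:Rag} and Lemma~\ref{lem:over} now give the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}
A finite-index subgroup of $\Gamma$ is dense in every $G_v$, so the condition is necessary. For the converse, assume that $S(\Lambda)=S$. Let $H$ be the Schlichting completion and let $V\leq H$ be the closure of $\Lambda$. Since $\Gamma$ has finite abelianization, $H$ is unimodular. Thus
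\[
\ell(\gamma)=\log[V:V\cap\gamma V\gamma^{-1}]=\log[\Lambda:\Lambda\cap\gamma\Lambda\gamma^{-1}]
\]
is symmetric and subadditive on $\Gamma$. Put $G=G_S$, and give $Y=\Gamma\backslash G$ its invariant probability measure. With $\alpha$ as in Theorem~\ref{thm:Shalom}, define
\[
V(x)=\alpha(x)V\alpha(x)^{-1},\qquad L(g)=\int_Y\ell\bigl(\alpha(x)^{-1}\alpha(xg)\bigr)\,dx.
\]
The function $L$ is finite, measurable, symmetric and subadditive. It is therefore bounded on compact sets. We call $h(a)=\lim L(a^n)/n$ the \textbf{drift} of $a\in G$.

\subsection{Step 1: vanishing of the drift}
Let $\Sub(H)$ be the compact metrizable space of closed subgroups of $H$, with the Chabauty topology. For compact open subgroups $U,U'$, a compact subgroup $A$ and $W\in\Sub(H)$, put
\[
D(A,U)=\log[A:A\cap U],\qquad b_W(U,U')=D(U'\cap W,U)-D(U\cap W,U').
\]
Then $b_W(U,U')$ is the logarithm of the ratio of the Haar measures of $U'\cap W$ and $U\cap W$ in $W$. In particular, $b_W(U,U'')=b_W(U,U')+b_W(U',U'')$. Moreover,
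\begin{equation}\label{eq:dom}
|b_W(U,U')|\leq D(U,U')+D(U',U).
\end{equation}
The function $W\mapsto b_W(U,U')$ is continuous, since it depends only on which of finitely many compact open cosets meet $W$.

\begin{lemma}\label{lem:tail}
Let $a\in G_v$. There is a measurable map $w:G_v\to\Sub(H)$ such that, for each $\gamma\in\Gamma$, we have $w(\gamma g)=\gamma w(g)\gamma^{-1}$ almost everywhere, and
\[
\int_Yb_{w(x_v)}\bigl(V(x),V(xa)\bigr)\,dx=h(a).
\]
\end{lemma}
\begin{proof}
Let $Z_0$ be a countable dense subgroup of $G_{S\setminus\{v\}}$. For a nonempty finite set $F\subseteq Z_0$, put
\[
U_n(x)=\bigcap_{z\in F}V(xa^nz),\qquad A_n(x)=\bigcap_{k\geq n}U_k(x),\qquad W_F(x)=\overline{\bigcup_nA_n(x)}.
\]
The groups $A_n$ increase and converge to $W_F$, and $W_F(xa)=W_F(x)$. We claim that
\begin{equation}\label{eq:WF}
\int_Yb_{W_F(x)}\bigl(V(x),V(xa)\bigr)\,dx=h(a).
\end{equation}
The integrand differs from $b_{W_F}(U_0,U_1)$ by the coboundary of an integrable function. Put $d_n=\int D(A_n,U_0)$. Since $b_{A_n}(U_0,U_1)=D(A_n,U_0)-D(A_n,U_1)$, dominated convergence shows that the left side of \eqref{eq:WF} is
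\[
\lim(d_n-d_{n-1})=\lim d_n/n.
\]

The rest is a computation of the kind used for tail algebras in entropy theory. Let $B_n=U_0\cap\cdots\cap U_n$. As $A_0=A_n\cap B_n$, we have $[A_n\cap U_0:A_0]\leq[U_n\cap U_0:B_n]$. Hence
\begin{equation}\label{eq:sandwich}
0\leq D(U_n,U_0)-D(A_n,U_0)\leq\log[U_n:B_n]-\log[A_n:A_0].
\end{equation}
The numbers $e_k=\int D(U_1\cap\cdots\cap U_k,U_0)$ decrease to $e_\infty=\int D(A_1,U_0)$. By multiplicativity of the index and invariance of the measure, the right side of \eqref{eq:sandwich} has integral $\sum_{k=1}^n(e_k-e_\infty)=o(n)$. Finally, $\int D(U_n,U_0)=L(a^n)+O(1)$. This proves \eqref{eq:WF}.

Let $F$ increase to $Z_0$. The groups $W_F(x)$ decrease to a group $W(x)$, and \eqref{eq:WF} passes to the limit by \eqref{eq:dom}. The map $W$ is measurable and $\Gamma$-equivariant. It is invariant under right translation by $Z_0$, because $W_F(xz)=W_{zF}(x)$. Translation is continuous for local convergence in measure. Hence $W$ agrees almost everywhere with a function of $x_v$ alone.
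\end{proof}

\begin{lemma}\label{lem:zero}
If $\Lambda$ is indiscrete in $G_v$, then $L(g)=o(|g|)$ on $G_v$, where $|g|$ is the word length for a compact generating set.
\end{lemma}
\begin{proof}
The group $\Lambda\cap\G(\fo_v)$ is infinite and commensurated, so its closure in $G_v$ is open by Lemma~\ref{lem:open}. As $\Lambda$ is unbounded at $v$, every finite-index subgroup of $\Lambda$ is dense in $G_v$. The closure of $\Gamma$ in $H\times G_v$ thus contains $\{1\}\times G_v$, and so equals $H\times G_v$.

Let $a\in G_v$ and let $w$ be given by Lemma~\ref{lem:tail}. The pairs $(k,g')\in H\times G_v$ such that $w(g'g)=kw(g)k^{-1}$ almost everywhere form a closed subgroup containing $\Gamma$. Hence $w$ is almost everywhere equal to a fixed normal subgroup $W$ of $H$. The map $\gamma\mapsto b_W(V,\gamma V\gamma^{-1})$ is then a homomorphism $\Gamma\to\mathbb R$, so it vanishes. Therefore $h(a)=0$.

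By the Cartan decomposition, $G_v=\Omega A\Omega$ with $\Omega$ compact and $A$ a finitely generated, undistorted abelian group. Apply the above to generators of $A$ and use subadditivity.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $\emptyset\neq J\subseteq S$, and suppose that $\Lambda$ is indiscrete in $G_v$ for each $v\in J$. Then there is a symmetric probability measure $\mu$ on $\Gamma_J$, with generating support, whose random walk $(\gamma_n)$ satisfies $\ell(\gamma_n)/n\to0$ in probability.
\end{lemma}
\begin{proof}
Put $Q=\prod_{v\in S}\G(\fo_v)$ and $Q_J=Q\cap G_J$. Choose a symmetric, $Q_J$-biinvariant probability measure on $G_J$ with compact generating support. Let $g_n=ks_1\cdots s_n$ be its random walk, started at a uniformly distributed $k\in Q$. By Lemma~\ref{lem:zero} and Kingman's theorem, $\ell(\alpha(g_n))=o(n)$ almost surely.

The projected walk on $\Gamma_J\backslash G_J/Q_J$ is irreducible and reversible. It is positive recurrent because $\Gamma_J$ is a lattice. So its return times to the starting point satisfy $\tau_n=O(n)$ almost surely. Write $g_{\tau_n}=\gamma_nk_n$ with $\gamma_n\in\Gamma_J$ and $k_n\in Q$, choosing uniformly among the finitely many possibilities. Then $(\gamma_n)$ is a symmetric generating random walk, and $k_n$ is uniformly distributed. The assertion follows from $\alpha(g_{\tau_n})=\gamma_n\alpha(k_n)$.
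\end{proof}

\subsection{Step 2: from one place to all places}

\begin{proposition}\label{prop:all}
If $\Lambda$ is indiscrete in $G_v$, then $\Lambda\cap\Gamma_{\{v\}}$ is infinite. Hence $\Lambda$ is indiscrete at every place of $S$.
\end{proposition}
\begin{proof}
Put $A=\cO_{\{v\}}$ and $\Delta=\Gamma_{\{v\}}$, and let $N(R)\leq\infty$ be the number of $\gamma\in\Delta$ with $\ell(\gamma)\leq R$. Take $\mu$ from Lemma~\ref{lem:walk} with $J=\{v\}$. Since $\Delta$ is nonamenable, Kesten's theorem gives $\theta<1$ with $\mu^{*n}(\gamma)\leq\theta^n$ for all $\gamma$. So $N(\varepsilon n)\geq\theta^{-n}/2$ for each $\varepsilon>0$ and all large $n$. Thus
\begin{equation}\label{eq:growth}
\log N(R)/R\longrightarrow\infty.
\end{equation}

Suppose that $\Lambda\cap\Delta$ is finite. Passing to a finite-index subgroup of $\Lambda$ changes $\ell$ by a bounded amount, so by residual finiteness we may assume that $\Lambda\cap\Delta=1$. Choose a free subgroup $F\leq\Lambda$ of rank two, and a nonconstant $f\in A$ clearing the denominators of its generators and their inverses.

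Since $\G\times\G$ is Noetherian, there is a finite set $E\subseteq\Delta$ with the following property: if $g$ commutes with $sas^{-1}$ for all $s\in E$, then it does so for all $s\in\Delta$. By Zariski density, one of $g$ and $a$ is then central. Put
\[
c=\max_{s\in E}\ell(s),\qquad m=\lceil2|E|(R+c)\rceil.
\]

The image of $\Delta$ modulo $f^{4m}$ has order $e^{O(R)}$. By \eqref{eq:growth} and the pigeonhole principle, for large $R$ there is a noncentral $a\in\Delta$ with
\[
a\equiv1\pmod{f^{4m}},\qquad\ell(a)\leq2R.
\]
Put $a_s=sas^{-1}$. The subgroup $\Lambda\cap\bigcap_{s\in E}a_s^{-1}\Lambda a_s$ has index at most $e^m<3^m$ in $\Lambda$. It therefore contains a nontrivial $\lambda\in F$ of length at most $2m$.

The commutators $\lambda a_s\lambda^{-1}a_s^{-1}$ lie in $\Lambda$ by the choice of $\lambda$. They lie in $\Delta$ because $f^{2m}\lambda^{\pm1}$ have entries in $A$ and $a_s\equiv1\pmod{f^{4m}}$. Hence they are trivial, and $\lambda$ is central. This is impossible, as $\lambda$ has infinite order.

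The last assertion follows because $\Delta$ is bounded at every place other than $v$.
\end{proof}

\subsection{Step 3: property (T)}

\begin{lemma}\label{lem:T}
The group $H$ has property {\rm(T)}.
\end{lemma}
\begin{proof}
Since $\Gamma$ is finitely generated, $H$ is compactly generated. If it fails to have property (T), then $\overline H^1(H,\pi)\neq0$ for some unitary representation $\pi$. As $\operatorname{Hom}(\Gamma,\mathbb R)=0$, we may assume that $\pi$ has no nonzero invariant vectors. Lemma~\ref{lem:average} gives $\overline H^1(\Gamma,\pi)\neq0$.

By Theorem~\ref{thm:Shalom}, the action of $\Gamma$ on some nonzero closed subspace extends continuously to some $G_v$. This subspace is $H$-invariant, so it contains a nonzero vector fixed by an open subgroup of $V$. That vector is fixed by a finite-index subgroup of $\Lambda$, which is unbounded in $G_v$. By Howe--Moore it is $\Gamma$-invariant, a contradiction.
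\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:all}, Lemma~\ref{lem:walk} applies with $J=S$. Let $\pi$ be the conjugation representation on $L^2(H)$, where $V$ has measure one. Then
\[
\langle\pi(\mu)^n1_V,1_V\rangle=\sum_\gamma\mu^{*n}(\gamma)e^{-\ell(\gamma)}=e^{-o(n)}.
\]
So the self-adjoint, positivity-preserving operator $\pi(\mu)$ has norm one, and $\Gamma$ has nonnegative almost invariant unit vectors. Apply Lemma~\ref{lem:average} to their squares, in the set of probability densities in $L^1(H)$, and take square roots. This gives almost invariant vectors for $H$. By Lemma~\ref{lem:T}, there is a nonzero conjugation-invariant $\xi\in L^2(H)$.

The function $k\mapsto\int\xi(kx)\overline{\xi(x)}\,dx$ is continuous and conjugation invariant. It is positive at $1$ and vanishes at infinity. Hence $H$ has a compact invariant neighborhood of $1$, which contains all conjugates of some open subgroup of $V$. It follows that $\ell$ is bounded. By the theorem of Schlichting and Bergman--Lenstra \cite{BL89}, $\Lambda$ is commensurable with a normal subgroup of $\Gamma$. That subgroup is infinite, so it has finite index.
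\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}
Replace $\Lambda$ by an infinite intersection $\Lambda\cap\Gamma_J$ with $J$ finite. After passing to a finite-index subgroup and shrinking $J$, we may assume that
\[
\Lambda\leq\Gamma_J\qquad\text{and}\qquad S(\Lambda)=J.
\]
The group $\Lambda$ is still commensurated by $\Gamma$. By Lemma~\ref{lem:over}, it suffices to show that it has finite index in $\Gamma_J$.

\subsection{Step 1: choosing an additional prime}
Let $V_J$ be the closure of the image of $\Lambda$ in $\Sym(\Gamma_J/\Lambda)$. The next proof starts with the familiar bound on the local composition factors of a compactly generated group; compare \cite{CRW17}.

\begin{lemma}\label{lem:prime}
There is $v\in S\setminus J$, with $G_v$ noncompact, such that the reduction of $\Lambda$ modulo $v$ has a nonabelian composition factor which is not a composition factor of $V_J$.
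\end{lemma}
\begin{proof}
Choose a finite set $J\subseteq J'\subseteq S$ with $\Gamma_{J'}$ finitely generated. The double cosets of a finite generating set make $\Gamma_{J'}/\Lambda$ a connected vertex-transitive graph of some finite degree $n$. Filtering by the pointwise stabilizers of balls shows that the composition factors of a vertex stabilizer are sections of $\Sym(n)$. Restriction to the subset $\Gamma_J/\Lambda$ maps the closure of $\Lambda$ onto $V_J$. So the composition factors of $V_J$ have order at most $n!$.

Suppose the lemma is false. For infinitely many $v$, the nonabelian composition factors of the reduction $\Lambda_v$ then have bounded order. By \cite[Theorem~0.2]{LP11}, a finite subgroup of $\GL(d,\overline\F_p)$ has normal subgroups $F_3\leq F_2\leq F_1$ such that $F_1$ has index bounded in terms of $d$, the quotient $F_1/F_2$ is a product of simple groups of Lie type, $F_2/F_3$ is abelian, and $F_3$ is a $p$-group. Hence there is $e\geq1$ such that, for all these $v$, the $e$-th powers in $\Lambda_v$ generate a solvable group of derived length at most $d+1$. Since $\Lambda$ embeds in the product of these $\Lambda_v$, the same holds in $\Lambda$. This contradicts Lemma~\ref{lem:dense}.
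\end{proof}

\subsection{Step 2: splitting off the local group}
Fix $v$ as in Lemma~\ref{lem:prime}, and put $\Gamma'=\Gamma_{J\cup\{v\}}$. From now on, $H$ is the closure of $\Gamma'$ in $\Sym(\Gamma'/\Lambda)\times G_v$, and $\rho:H\to G_v$ is the projection. The closure $V$ of $\Lambda$ is compact and open in $H$, and $V\cap\Gamma'=\Lambda$. By Lemma~\ref{lem:open}, $\rho$ is open and surjective.

The closure of $\Gamma_J$ is $H_0=\rho^{-1}(\G(\fo_v))$, and $H_0/V=\Gamma_J/\Lambda$. Thus we must show that $C=\ker\rho$ is compact.

\begin{lemma}\label{lem:split}
There is a compact subgroup $C_0\leq C$, normal in $H$, such that the centralizer of $C/C_0$ in $H/C_0$ maps onto $G_v$.
\end{lemma}
\begin{proof}
Let $N$ be the kernel of the action of $H_0$ on $H_0/V$. It is compact, and $V/N=V_J$. By the choice of $v$, the group $\rho(N)$ has a nonabelian composition factor. So it is not central, and its conjugates generate $G_v$. Its normalizer is open, so there are only countably many conjugates. By Baire's theorem and compact generation, finitely many of them generate $G_v$. Write these as $\rho(N_1),\dots,\rho(N_k)$, where the $N_i$ are conjugates of $N$ in $H$. Then $H=\langle N_1,\dots,N_k\rangle C$.

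Each $N_i$ is normalized by $C$. Hence $N_i\cap C$ is a compact normal subgroup of $C$ containing $[N_i,C]$. Let $C_0$ be the product of the groups $N_i\cap C$. Every $N_i$ normalizes $C_0$ and acts trivially on $C/C_0$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Replace $H$, $C$, $V$ by their images modulo $C_0$. The centralizer $Z$ of $C$ is now a closed normal subgroup, and $H=CZ$.

Let $\Lambda'$ be the preimage in $\Gamma'$ of the compact open subgroup $VZ/Z$ of $H/Z$. It is commensurated and contains $\Lambda$, so it is unbounded at every place of $J$. Its image is dense in $VZ$, so $\Lambda'$ is dense in $G_v$. By Theorem~\ref{thm:C}, $\Lambda'$ has finite index in $\Gamma'$. Thus $H/Z$ is compact. Equivalently, $E=C\cap Z$ is cocompact in $C$. Note that $E$ is central in $H$.

Suppose that $E$ is noncompact. The group $H$ is compactly generated, and $H/E$ is compactly presented, since it maps onto $G_v$ with compact kernel. Hence the central subgroup $E$ is compactly generated \cite[Section~8.A]{CH16}. There is therefore a nonzero continuous homomorphism $\chi:E\to\mathbb R$.

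The group $H$ acts on the Bruhat--Tits building of $G_v$, with a chamber as strict fundamental domain. The building is simply connected, so $H$ is the amalgam of the stabilizers $H_\sigma$ of the faces of this chamber \cite[Chapter~II.12]{BH99}. In each $H_\sigma$, the group $E$ is central and cocompact. For a compact open $U\leq H_\sigma$, extend $\chi$ to the finite-index subgroup $UE$ by making it zero on $U$. The transfer, divided by the index, extends $\chi$ continuously to $H_\sigma$. This extension is unique, because $H_\sigma/E$ is compact. So the extensions are compatible and define a nonzero continuous homomorphism $H\to\mathbb R$. This contradicts the finiteness of the abelianization of $\Gamma'$.

Thus $C$ is compact, and $\Lambda$ has finite index in $\Gamma_J$. Lemma~\ref{lem:over} gives the first assertion of the theorem. The second follows, since $\G(K)$ commensurates every $\G(\cO_{S'})$.
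\end{proof}

\end{document}
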